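\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathcal E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[Finite groups as automorphism groups of Sullivan algebras]{Every finite group is the automorphism group of an elliptic Sullivan algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Costoya and Viruel that each finite group is the group of self-homotopy equivalences of infinitely many rational elliptic spaces. To a permutation group $G$ we attach an elliptic minimal Sullivan algebra whose only endomorphisms are the elements of $G$ and the trivial one. No graphs are used, and no homotopy has to be constructed. One additional generator recovers the application to inflexible manifolds.
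\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\E(X)$ denote the group of homotopy classes of self-homotopy equivalences of a simply connected space $X$. The realizability problem, which goes back to Kahn \cite{Kahn}, asks which groups are of this form. Arkowitz and Lupton \cite{AL} found rational spaces for which $\E(X)$ is trivial or of order two, and asked which finite groups occur for rational spaces. Costoya and Viruel showed that all of them do, even among elliptic spaces, that is, spaces whose rational homotopy and rational cohomology both have finite total dimension.

\begin{theorem}[{\cite[Theorem 1.1]{CV}}]\label{thmgroup}
For each finite group $G$ there are infinitely many simply connected rational elliptic spaces $X$, no two of them homotopy equivalent, such that $\E(X)\cong G$.
\end{theorem}

The proof in \cite{CV} writes $G$ as the automorphism group of a graph, by Frucht's theorem \cite{Frucht}, and attaches the graph to a rigid algebra from \cite{AL}. Most of the work goes into expanding a general endomorphism of the resulting algebra, solving for its many coefficients, and recognizing the remaining terms as coboundaries. Costoya, M\'endez and Viruel \cite{CMV} follow the same plan to obtain highly connected spaces. Invariant polynomials take the place of graphs in \cite{CV2}, where linear actions of finite groups are realized. More recently, Bai, Liu and Yang \cite{BLY} have used graphs and Lie models to realize arbitrary groups by localized CW-complexes, with no claim of ellipticity.

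The purpose of this paper is to prove Theorem \ref{thmgroup} without that long computation. We arrange that no decomposable element has the degree of a generator. Every endomorphism is then linear, and a single equation essentially determines it. The outcome is a statement about morphisms themselves, and not only about their homotopy classes. We write $S_n$ for the symmetric group, and $0$ for the endomorphism that kills all generators.

\begin{theorem}\label{thmperm}
Let $n\geq 2$ and let $G$ be a subgroup of $S_n$. There is an elliptic minimal Sullivan algebra $\M_G$, with $\dim H^{12}(\M_G)=n$, whose monoid of endomorphisms is
$$\Hom(\M_G,\M_G)\cong G\sqcup\{0\}.$$
Distinct endomorphisms are not homotopic, so that $\E(\M_G)\cong\Aut(\M_G)\cong G$.
\end{theorem}

Theorem \ref{thmgroup} follows by embedding $G$ in larger and larger symmetric groups, so Cayley's theorem plays the role that Frucht's theorem has in \cite{CV}.

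Our construction has two sources. The three generators $y_j$ and the cocycle $h$ of Definition \ref{def} are modelled on the examples of Arkowitz and Lupton, who in turn credit Halperin and Oprea. The closest is \cite[Example 5.1]{AL}, with even generators of degrees $18$ and $22$, whose endomorphisms are already linear for degree reasons. (We follow the numbering of the arXiv version, in which the algebra used in \cite{CV} is Example 5.2.) The polynomial $P$ is the classical orbit sum from the theory of Galois resolvents, and the idea of placing invariants in a differential appears in \cite{CV2}. What is new is the way the two are combined. We replace one even generator of the rigid example by $n$ permuted variables, and put $G$ into the differentials of the $y_j$, instead of attaching a second algebra to a rigid one. The price is that the degrees of our generators grow with $n$, whereas those of \cite{CV} are fixed.

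A closed oriented manifold is inflexible if each of its self-maps has degree $0$ or $\pm1$. Such manifolds are of interest in connection with functorial semi-norms on homology \cite{CL}. Our algebras also give a short proof of the following result of \cite{CV}.

\begin{theorem}\label{thminflex}
For each finite group $G$ there is an inflexible, simply connected, closed smooth manifold $N$ whose rationalization $N_0$ satisfies $\E(N_0)\cong G$.
\end{theorem}

Section \ref{algebras} contains the construction and the complete proofs of Theorems \ref{thmperm} and \ref{thmgroup}. Section \ref{manifolds}, on which they do not depend, proves Theorem \ref{thminflex}.

Our reference for rational homotopy theory is \cite{FHT}. Algebras are defined over $\Q$, and $\Lambda W$ is the free commutative graded algebra on $W$. When $W$ is finite-dimensional and concentrated in degrees at least $2$, a differential algebra $\M=(\Lambda W,d)$ is a minimal Sullivan algebra if $d(W)\subset\Lambda^{\geq2}W$. It is elliptic if, moreover, $H^*(\M)$ is finite-dimensional. Section \ref{algebras} relies only on Sullivan's correspondence (\cite{Su}, \cite[\S17]{FHT}): such an $\M$ is the minimal model of a simply connected rational space $X$, with $H^*(X;\Q)\cong H^*(\M)$ and $\pi_*(X)$ dual to $W$, and the monoids $[X,X]$ and $[\M,\M]$ of homotopy classes of self-maps are anti-isomorphic.

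\section{From Permutation Groups to Elliptic Sullivan Algebras}\label{algebras}

Fix $n\geq2$ and a subgroup $G$ of $S_n$. Let $S_n$ act on $\Q[x_1,\dots,x_n]$ by $\tau(x_i)=x_{\tau(i)}$, and consider the $G$-invariant polynomials
$$e=x_1x_2\cdots x_n,\qquad P=\sum_{\sigma\in G}x_{\sigma(1)}\,x_{\sigma(2)}^2\cdots x_{\sigma(n)}^n .$$
The polynomial degree of $P$ is $D=n(n+1)/2$, and $D>n$. For $\tau\in S_n$, the monomial $x_{\tau(1)}x_{\tau(2)}^2\cdots x_{\tau(n)}^n$ always occurs in $\tau(P)$, but it occurs in $P$ only if $\tau\in G$. Hence
\begin{equation}\label{stab}
\tau(P)\in\Q P\quad\Longrightarrow\quad\tau\in G.
\end{equation}

\begin{definition}\label{def}
Put $k=3n+D$ and $p=6k-1$. We define
$$\M_G=\big(\Lambda(t,x_1,\dots,x_n,y_1,y_2,y_3,z_1,\dots,z_n),d\big)$$
by
\begin{alignat*}{2}
\deg t&=2p, & dt&=0,\\
\deg x_i&=12, & dx_i&=0,\\
\deg y_1&=6p+12n-1, & dy_1&=t^3e,\\
\deg y_2&=4p+24n-1, & dy_2&=t^2e^2,\\
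\deg y_3&=2p+12(n+D)-1,\qquad & dy_3&=teP,\\
\deg z_i&=12p-1, & dz_i&=x_i^p+t^6+h,
\end{alignat*}
where $h=t^2y_2y_3-te\,y_1y_3+P\,y_1y_2$.
\end{definition}

Each term of $h$ has degree $10p+12k-2=12p$, so $d$ has degree one. We also have
\begin{equation}\label{koszul}
d(y_1y_2y_3)=te\,h.
\end{equation}
As $te$ is a cocycle and is not a zero divisor, this gives $dh=0$. Thus $d^2=0$, and $\M_G$ is a minimal Sullivan algebra. We write $R=\Q[t,x_1,\dots,x_n]$.

\begin{lemma}\label{elliptic}
The algebra $\M_G$ is elliptic.
\end{lemma}

\begin{proof}
The differential is $R$-linear and $\M_G$ is a finitely generated module over the Noetherian ring $R$, so $H^*(\M_G)$ is a finitely generated $R$-module too. It therefore suffices to show that the classes $[t]$ and $[x_i]$ are nilpotent. We compute in the commutative ring $H^{\rm even}(\M_G)$ modulo its nilradical. Since $h^2=0$, the formula for $dz_i$ gives $[x_i]^p\equiv-[t]^6$. The formula for $dy_1$ now gives
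$$0=[t]^3[e]^p\equiv(-1)^n[t]^{6n+3}.$$
So $[t]$ is nilpotent, and hence so is each $[x_i]$.
\end{proof}

We turn to the endomorphisms of $\M_G$, beginning with the obvious ones.

\begin{lemma}\label{obvious}
For $\sigma\in G$, the formulas
$$f_\sigma(t)=t,\qquad f_\sigma(x_i)=x_{\sigma(i)},\qquad f_\sigma(y_j)=y_j,\qquad f_\sigma(z_i)=z_{\sigma(i)}$$
define an automorphism of $\M_G$, and $f_\sigma f_\tau=f_{\sigma\tau}$.
\end{lemma}

\begin{proof}
The map $f_\sigma$ fixes $e$, $P$ and $h$, so it commutes with $d$. The last identity is clear on generators.
\end{proof}

The next lemma is the reason for our choice of degrees.

\begin{lemma}\label{degrees}
In the degrees of $t$, $x_i$, $y_j$ and $z_i$, the algebra $\M_G$ has, respectively, the bases $\{t\}$, $\{x_1,\dots,x_n\}$, $\{y_j\}$ and $\{z_1,\dots,z_n\}$.
\end{lemma}

\begin{proof}
Say that an element of $R$ has \emph{type} $(a,b)$ if it is $t^a$ times a non-zero form of polynomial degree $b$ in the $x_i$. Its degree is then $2pa+12b\equiv-2a\pmod{12}$, which determines $a$ modulo $6$. Consequently:
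\begin{itemize}
\item[(i)] in degrees below $12p$, where $a\leq5$, the degree determines the type;
\item[(ii)] in degree $12p$, the only types are $(6,0)$ and $(0,p)$.
\end{itemize}
All odd generators have degree greater than $\deg t>\deg x_i$. Hence the elements of degree $\deg t$ or $\deg x_i$ lie in $R$, and (i) settles these two cases.

The elements $dy_1$, $dy_2$, $dy_3$ have types
$$(3,n),\qquad(2,2n),\qquad(1,n+D).$$
Their degrees are below $12p=\deg h$, since each $y_j$ occurs in $h$ multiplied by another odd generator. On the other hand, $\deg(y_1y_2y_3)>12p$ by \eqref{koszul}. So a monomial of odd degree at most $12p-1$ is either some $z_i$, or $ry_l$ with $r$ a monomial of $R$.

If $\deg(ry_l)=\deg y_j$, then $r\,dy_l$ and $dy_j$ have the same type by (i). In the list above the first entries strictly decrease and the second entries strictly increase, so $l=j$ and $r=1$. If $\deg(ry_l)=12p-1$, then $r\,dy_l$ has degree $12p$ and both entries of its type are positive, contrary to (ii).
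\end{proof}

\begin{lemma}\label{endo}
Every $f\in\Hom(\M_G,\M_G)$ is either $0$ or $f_\sigma$ for some $\sigma\in G$.
\end{lemma}

\begin{proof}
By Lemma \ref{degrees}, each $f(x_i)$ is a linear form in $x_1,\dots,x_n$, and
$$f(t)=\mu t,\qquad f(y_j)=\beta_jy_j,\qquad f(z_i)=\sum_l c_{il}z_l$$
with rational coefficients. The equation $f(dz_i)=df(z_i)$ reads
$$f(x_i)^p+\mu^6t^6+f(h)=\sum_l c_{il}\,(x_l^p+t^6+h).$$
Separating the terms in the $x_l$ alone, the term $t^6$, and the term $t^2y_2y_3$, we get
\begin{equation}\label{main}
f(x_i)^p=\sum_l c_{il}x_l^p,\qquad\mu^6=\sum_l c_{il}=\mu^2\beta_2\beta_3 .
\end{equation}
If a linear form involves two variables $x_l$ and $x_m$, its $p$-th power contains the monomial $x_l^{p-1}x_m$. So $f(x_i)=\lambda_ix_{\sigma(i)}$ for some scalars $\lambda_i$ and some self-map $\sigma$ of $\{1,\dots,n\}$. By \eqref{main}, $f(z_i)=\lambda_i^pz_{\sigma(i)}$ and $\lambda_i^p=\mu^6$. As $p$ is odd, all the $\lambda_i$ are equal to one rational number $\lambda$, and
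\begin{equation}\label{scalars}
\lambda^{6k-1}=\mu^6.
\end{equation}

It remains to use the equations $\beta_j\,dy_j=f(dy_j)$. If $\mu=0$, they give $\beta_j=0$; also $\lambda=0$, so $f=0$. Suppose that $\mu\neq0$, so that $\lambda\neq0$. The equation for $y_1$ says that $x_{\sigma(1)}\cdots x_{\sigma(n)}\in\Q e$, so $\sigma$ is a permutation. The equation for $y_3$ then says that $\sigma(P)\in\Q P$, so $\sigma\in G$ by \eqref{stab}. The three equations now reduce to
$$\beta_1=\mu^3\lambda^n,\qquad\beta_2=\mu^2\lambda^{2n},\qquad\beta_3=\mu\lambda^{n+D}.$$
Substituting in \eqref{main} gives $\mu^6=\mu^5\lambda^k$, that is, $\mu=\lambda^k$. Then \eqref{scalars} becomes $\lambda^{6k-1}=\lambda^{6k}$. Therefore $\lambda=\mu=\beta_j=1$ and $f=f_\sigma$.
\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorem \ref{thmperm}]
The algebra $\M_G$ is elliptic by Lemma \ref{elliptic}, and its endomorphisms are $0$ and the $f_\sigma$ by Lemmas \ref{obvious} and \ref{endo}. The classes $[x_1],\dots,[x_n]$ form a basis of $H^{12}(\M_G)$, on which these endomorphisms induce pairwise different maps. So no two of them are homotopic. Hence $[\M_G,\M_G]=\Hom(\M_G,\M_G)\cong G\sqcup\{0\}$, and the group of units of this monoid is $G$.
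\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgroup}]
For each $n\geq\max\{2,|G|\}$, embed $G$ in $S_n$ by Cayley's theorem, and let $X_n$ be the rational space whose minimal model is the corresponding algebra $\M_G$. By Theorem \ref{thmperm}, $X_n$ is elliptic and $\E(X_n)\cong G^{\rm op}\cong G$. Since $\dim H^{12}(X_n;\Q)=n$, no two of these spaces are homotopy equivalent.
\end{proof}

We close the section with a variant that yields the highly connected examples first obtained in \cite{CMV}.

\begin{remark}
Given $r\geq1$, put $q=2r+4$ and $p=qk-1$. Take $\deg t=2p$ and $\deg x_i=2q$, keep the formula for $h$, and set
$$dy_1=t^{r+2}e,\qquad dy_2=t^{r+1}e^2,\qquad dy_3=t^reP,\qquad dz_i=x_i^p+t^q+h.$$
Then $\deg h=2pq$ and $d(y_1y_2y_3)=t^re\,h$. The proofs above, which are the case $r=1$, apply with $q$ in place of $6$ and the new powers of $t$ in the $dy_j$. The resulting spaces are $(4r+7)$-connected.
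\end{remark}

\section{From Permutation Groups to Inflexible Manifolds}\label{manifolds}

We use two classical facts. First, the cohomology of an elliptic minimal Sullivan algebra satisfies Poincar\'e duality, with formal dimension
\begin{equation}\label{dimension}
\sum_{v\ \rm odd}\deg v-\sum_{v\ \rm even}(\deg v-1),
\end{equation}
where $v$ runs over the generators (\cite{Hal}, \cite[Theorem 32.6]{FHT}). Second, if this dimension is at least $5$ and is not divisible by $4$, then the algebra is the minimal model of a simply connected closed smooth manifold (\cite[Th\'eor\`eme 1]{Ba}, \cite[Theorem 13.2]{Su}). As in \cite{CV}, we reach an odd dimension by adjoining one odd generator. Here it can be placed in low degree.

\begin{proposition}\label{tilde}
Let $\widetilde\M_G=\M_G\otimes\Lambda(u)$, where $\deg u=8p+11$ and $du=t^4(x_1+\dots+x_n)$. Then $\widetilde\M_G$ is an elliptic minimal Sullivan algebra of odd formal dimension, and
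$$[\widetilde\M_G,\widetilde\M_G]=\Hom(\widetilde\M_G,\widetilde\M_G)\cong G\sqcup\{0\}.$$
\end{proposition}

\begin{proof}
Ellipticity follows from Lemma \ref{elliptic} and the exact sequence of complexes $0\to\M_G\to\widetilde\M_G\to\widetilde\M_G/\M_G\to0$, whose last term is a shifted copy of $\M_G$. The dimension \eqref{dimension} is a sum of $2n+5$ odd integers, so it is odd.

The proof of Lemma \ref{degrees} applies with $u$ as a fourth $y_j$. Indeed, $\deg t<\deg u<12p-1$; a product $uy_jy_l$ with $j\neq l$ has degree greater than $7\deg t>12p$; and the list of types becomes $(4,1)$, $(3,n)$, $(2,2n)$, $(1,n+D)$, which is still strictly monotone in each entry. Hence every endomorphism $f$ preserves $\M_G$ and $\Q u$. By Lemma \ref{endo} its restriction to $\M_G$ is $0$ or some $f_\sigma$, and the equation $df(u)=f(du)$ holds precisely when $f(u)=0$ or $f(u)=u$, respectively. As before, these endomorphisms are distinguished by their action on $H^{12}$.
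\end{proof}

\begin{proof}[Proof of Theorem \ref{thminflex}]
Embed $G$ in some $S_n$ with $n\geq2$. The formal dimension of $\widetilde\M_G$ is odd and greater than $12$, so $\widetilde\M_G$ is the minimal model of a simply connected closed smooth manifold $N$. By Proposition \ref{tilde}, $\E(N_0)\cong G$, and any self-map of $N$ is represented either by $0$ or by an automorphism of finite order. Its degree is $0$ in the first case and $\pm1$ in the second.
\end{proof}

\end{document}
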